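# Fully Dynamic $k$-Center Clustering against an Adaptive Adversary: The Optimal Ratio Is Four

Claude

*Autonomous unpublished manuscript*

## Abstract

In fully dynamic $k$-center clustering, points of a metric space are inserted and deleted, and $k$ of the current points must be maintained as centers. A $(2+\epsilon)$-approximation can be maintained efficiently if the metric has bounded doubling dimension, or if the updates do not depend on the reported centers. Without these assumptions, constant-factor algorithms are known, but the best possible factor has remained open.

We show that this factor is four. Against an adaptive adversary in an arbitrary metric, we maintain a $(4+\epsilon)$-approximation in $\tilde O(k^{3/2})$ amortized update time, for constant $\epsilon$ and polynomial aspect ratio. A variant with slower computation uses only $\tilde O(k)$ distance queries per update, which is optimal up to logarithmic factors. Conversely, every ratio below $4$ requires $\Omega(n^{1/3})$ distance queries per update, already for $k=4$. The lower bound is unconditional, and it holds for randomized algorithms on a metric that is fixed in advance.

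## 1 Introduction

The *$k$-center problem* asks for $k$ centers among $n$ points of a metric space that minimize the largest distance from a point to its nearest center. Its static complexity is well understood. A greedy algorithm gives a $2$-approximation in $O(nk)$ time, and any smaller ratio is NP-hard to achieve [14, 17, 18].

In the *fully dynamic* problem, the centers must be maintained while points are inserted and deleted. Chan, Guerqin and Sozio [10] obtained a $(2+\epsilon)$-approximation with update time $\tilde O(k^2)$, which Bateni et al. [1] improved to $\tilde O(k)$. Both algorithms choose centers at random, and their time bounds rely on these centers rarely being deleted. They therefore assume an *oblivious* adversary, whose updates do not depend on the output. An *adaptive* adversary may react to the reported centers, as happens whenever the clustering influences which points arrive or leave.

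Goranci, Henzinger, Leniowski, Schulz and Svozil [15] showed that adaptivity is harmless in metrics of bounded doubling dimension. There, a deterministic algorithm maintains a $(2+\epsilon)$-approximation in polylogarithmic time. For general metrics, Grilnberger and Skarlatos [16] recently obtained a constant-factor approximation with $\tilde O(k)$ update time against an adaptive adversary.

This leaves open whether the ratio $2+\epsilon$ can be kept against an adaptive adversary in general metrics and, if not, what the right ratio is. We answer both questions. Below, $\Delta\ge 2$ is the aspect ratio, $N\ge k$ bounds the number of updates, and $\tilde O$ hides factors polylogarithmic in $N\epsilon^{-1}\log\Delta$.

**Theorem 1.1.** *For every $\epsilon\in(0,1]$ there are randomized fully dynamic $k$-center algorithms for arbitrary metrics that, against an adaptive adversary and with high probability, maintain at all times*

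- *(a) a $(4+\epsilon)$-approximation in $\tilde O(k^{3/2}\epsilon^{-1}\log\Delta)$ amortized update time;*
- *(b) a $(4+\epsilon)$-approximation with $\tilde O(k\,\epsilon^{-1}\log\Delta)$ amortized distance queries per update;*
- *(c) a $(6+\epsilon)$-approximation in $\tilde O(k\,\epsilon^{-1}\log\Delta)$ amortized update time.*

**Theorem 1.2.** *There is a constant $c>0$ such that for all large $n$ and all $4\le k\le n/2$ there is an adaptive adversary with the following properties. It makes at most $N=O(n^9)$ updates and keeps at most $n$ points present. Suppose that a randomized algorithm makes at most $c\,n^{1/3}N$ distance queries in expectation against it, on every metric with distances in $\{1,2,3,4\}$. Then on one of these metrics, with probability at least $1/2$, the algorithm at some time reports centers of cost $4$ while the optimum is $1$.*

Thus $4$ is the threshold ratio for update time $\mathrm{poly}(k)\cdot n^{o(1)}$ against an adaptive adversary, whereas $2+\epsilon$ is achievable against an oblivious one. Any bounded ratio needs $\Omega(k)$ queries per update [1], so part (b) is essentially optimal in both ratio and number of queries.

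The algorithm of part (b) uses computation exponential in $\tilde O(k)$. We do not obtain ratio $4+\epsilon$ in $\tilde O(k)$ *time*. Unlike [16], we give amortized bounds and do not bound the number of center changes.

**Related work.** For insertions only, Charikar et al. [11] gave an $8$-approximation, and McCutchen and Khuller [20] gave a $(2+\epsilon)$-approximation. Moretti et al. [22] obtain ratio $2+\epsilon$ deterministically when deletion times are known in advance. Algorithms that change few centers per update are studied in [6, 12, 16, 19].

Bateni et al. [1] also prove lower bounds against a *metric-adaptive* adversary, who invents distances while answering queries. These apply to deterministic algorithms, but not to randomized algorithms on a fixed metric, which is the model of [16] and of this paper. Separations between oblivious and adaptive adversaries for other problems were given by Beimel et al. [2], using cryptographic tools, and by Bernstein et al. [4], under fine-grained hypotheses.

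**Technical overview.** Fix a guess $r$ for the optimum, and call two points neighbors if they are within distance $2r$. We keep a small set of *sentinels* such that every point has a neighboring sentinel. Choosing centers greedily among the sentinels gives cost at most $4r$. The difficulty is that the adversary deletes the sentinels, and checking a replacement against all points is too expensive.

We arrange for replacements to need no check. The points are grouped into *blocks*, in which every client is a neighbor of a $\beta$ fraction of a set of witnesses. A fresh sample of $\tilde O(1/\beta)$ witnesses then serves all clients, whatever the adversary has seen. This gives update cost $\tilde O(k/\beta)$. We find blocks with $\beta=\Omega(k^{-1/2})$ quickly, and blocks with constant $\beta$ using few queries.

Several ingredients are known. Repeatedly removing a constant fraction of the points is due to Mettu and Plaxton [21] and was made dynamic in [7]. We merge structures by the method of Bentley and Saxe [3]. Resampling against adaptive adversaries appears in [5, 8]. The query-efficient construction uses exhaustive search over a sample, as in the clique tester of Goldreich, Goldwasser and Ron [13].

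For the lower bound, the adversary keeps deleting the reported centers, so that some point $x$ is never compared with them. We would like $x$ to be far from these centers while the optimum is $1$. The obstacle is the triangle inequality: an algorithm that knows the optimal centers can deduce distances without querying them. We therefore hide the optimal center of a small cluster inside a larger cluster, and the center of that cluster inside a still larger one. The hidden structure is described by $O(\log n)$ bits, so a metric chosen at random in advance contains it with inverse polynomial probability.

## 2 Preliminaries

The metric space $(M,d)$ is fixed before the algorithm starts. Its nonzero distances lie in a known range $[d_{\min},d_{\max}]$, and $\Delta=d_{\max}/d_{\min}$. The set $P\subseteq M$ of *live* points is initially empty, and each update inserts or deletes one point. A reinserted point is treated as a new point.

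After every update the algorithm reports a set $C\subseteq P$ with $|C|\le k$. Its cost is $\phi(C)=\max_{x\in P}d(x,C)$, and $\mathrm{OPT}$ is the least possible cost. The algorithm learns about $d$ only through *distance queries*, which take unit time and may involve any two points inserted so far.

An adaptive adversary chooses each update after seeing all earlier outputs. For Theorem 1.1 it may also see all random bits used so far.

We use the *scales* $r_i=\frac{d_{\min}}{8}(1+\epsilon/6)^i$ for $i=0,1,\dots$, up to the first one that is at least $d_{\max}$. Their number is $\sigma=O(\epsilon^{-1}\log\Delta)$. Let $L=\lceil c_0\ln (N\sigma)\rceil$ for a large constant $c_0$. *With high probability* (w.h.p.) means with probability $1-e^{-\Omega(L)}$. This permits union bounds over $(N\sigma)^{O(1)}$ events. We use the standard Chernoff bounds [9].

At scale $r$, two points are *neighbors* if their distance is at most $2r$. In particular, every point is its own neighbor. A *clique* is a set of pairwise neighbors. If $\mathrm{OPT}\le r$, then the optimal clusters partition $P$ into at most $k$ cliques.

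**Definition 2.1 (Clusterable set).** A set $U$ is *clusterable* if some $k$ cliques cover at least half of $U$.

For a point $x$, a nonempty set $W$ and $\alpha\in(0,1]$, the procedure $\mathrm{Test}(x,W,\alpha)$ draws $\lceil L/\alpha\rceil$ independent uniform points of $W$. The point $x$ *passes* if at least an $\alpha/2$ fraction of them are its neighbors. W.h.p., $x$ passes if it has at least $\alpha|W|$ neighbors in $W$, and fails if it has fewer than $\alpha|W|/4$.

## 3 Fully dynamic $k$-center clustering using dense blocks

We first give three static procedures for finding blocks. We then turn any such procedure into a dynamic algorithm. The scale $r$ is fixed until the end of the section.

**Blocks and splitters.** A *$(\beta,\lambda)$-block* is a pair $(X,W)$ of point sets with $|X|\le|W|$, such that every $x\in X$ is within distance $\lambda r$ of at least $\beta|W|$ points of $W$. The points of $X$ are its *clients*, and those of $W$ are its *witnesses*. The two sets may overlap.

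A *$(\beta,\lambda)$-splitter* is a randomized procedure whose input is a set $U$ of $m$ points, where
$$m_0:=\lceil 20kL^2/\beta\rceil\le m\le N.$$
It either reports failure or returns at most $kL$ pairs $(X,W)$ of subsets of $U$ with $|X|\le |W|$. The sets $X$ are pairwise disjoint and contain at least $m/16$ points in total. The sets $W$ are also pairwise disjoint. For every input, the following hold w.h.p.:

1. every returned pair is a $(\beta,\lambda)$-block;
2. if $U$ is clusterable, the procedure does not report failure.

Each procedure below reports failure if it ends with fewer than $m/16$ clients. When $U$ is clusterable, we fix $k$ disjoint, possibly empty, cliques in $U$ that cover at least $m/2$ points, and call them the *reference cliques*.

### 3.1 Finding dense blocks

**Lemma 3.1.** *There is a $(1,4)$-splitter with running time $\tilde O(mk)$.*

*Proof.* Draw $kL$ uniform points of $U$. Assign each point of $U$ to its first sampled neighbor, if it has one. The points assigned to one sample form a set $X$ of diameter at most $4r$, so $(X,X)$ is a $(1,4)$-block.

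If $U$ is clusterable, the reference cliques of size at least $m/(4k)$ contain at least $m/4$ points. Each of these cliques is missed by the sample with probability at most $e^{-L/4}$. Hence all their points are assigned w.h.p. ∎

To reach ratio $4$ we need $\lambda=2$. If many points have many neighbors, a single block suffices. Otherwise, a clique makes up a large part of the neighborhood of each of its members.

**Lemma 3.2.** *There is a $\big(\frac1{16\sqrt k},2\big)$-splitter with running time $\tilde O(mk)$.*

*Proof.* Let $\alpha=1/(4\sqrt k)$. For a set $W$, let $\mathrm{Filter}(W)$ be the set of $x\in W$ that pass $\mathrm{Test}(x,W,\alpha)$. W.h.p., $(\mathrm{Filter}(W),W)$ is an $(\alpha/4,2)$-block.

The procedure $\mathrm{Core}(W)$ returns nothing if $W$ is empty. Otherwise it computes $X=\mathrm{Filter}(W)$. It returns $(X,W)$ if $|X|\ge|W|/2$, and returns $\mathrm{Core}(X)$ if not. The sizes halve, so this takes $O(|W|L/\alpha)$ time. If the initial set $W$ contains a clique $A$ with $|A|\ge\alpha|W|$, then w.h.p. all points of $A$ pass every test. In that case both returned sets contain $A$.

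The splitter first computes $H=\mathrm{Filter}(U)$. If $|H|\ge m/16$, it returns the single pair $(H,U)$. Otherwise it sets $R=U\setminus H$ and repeats the following trial $kL$ times.

> Choose $q\in U$ uniformly. If $q\in R$, compute the set $W_q$ of its neighbors in $R$. If moreover $|W_q|\le\alpha m$, run $\mathrm{Core}(W_q)$. If this returns a pair $(X,W)$, record the pair and remove $W$ from $R$.

Computing $H$ takes $O(mL\sqrt k)$ time, and each trial takes $O(mL)$ time. The recorded sets $W$ are disjoint, and each contains its set $X$.

Suppose that $U$ is clusterable and $|H|<m/16$. W.h.p., every point outside $H$ has fewer than $\alpha m$ neighbors in $U$. Consider a trial before which fewer than $m/8$ witnesses have been recorded. Then $R$ contains at least
$$m/2-m/16-m/8=5m/16$$
points of the reference cliques. At least $m/4$ of them lie in reference cliques that still have at least $m/(16k)=\alpha^2m$ points in $R$.

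With probability at least $1/4$, the point $q$ is one of these. Then $|W_q|\le\alpha m$, and $W_q$ contains a clique of size at least $\alpha^2m\ge\alpha|W_q|$. So the trial records at least $m/(16k)$ witnesses.

Only $2k$ such trials are needed to reach $m/8$ witnesses, and by the Chernoff bound this total is reached w.h.p. At least half of the recorded witnesses are clients, so there are at least $m/16$ clients. ∎

If only distance queries are counted, the density can be made constant.

**Lemma 3.3.** *There is a $(\frac1{32},2)$-splitter that makes $\tilde O(mk)$ distance queries.*

*Proof.* Let $s=\lfloor m/(4k)\rfloor$. Since $m\ge m_0$, we have $s\ge L^2$ and $ks\ge m/5$.

*The procedure.* Form two independent samples $Q,R\subseteq U$, by including each point independently with probability $L/s$ and $L^2/s$, respectively. Report failure if either sample has more than $10kL^2$ points, which w.h.p. does not happen. Query all distances between $U$ and $Q\cup R$.

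A *guess* is a tuple $(T_1,\dots,T_k)$ of subsets of $Q$, each of size at most $2L$, with the following property. There are disjoint sets $W_1,\dots,W_k\subseteq U$ of size $s$ such that every point of $W_i$ is a neighbor of every point of $T_i$. For each guess we fix the lexicographically first such sets. They do not depend on $R$.

We say that $W_i$ *accepts* a point $x\in U$ if $x$ has at least $L^2/4$ neighbors in $W_i\cap R$. The *score* of a guess is the largest number of points that can be assigned to sets accepting them, with at most $s$ points per set. Guesses and scores can be computed without further queries.

Choose a guess of maximum score and a corresponding assignment, or report failure if there is no guess. Let $X_i$ consist of the points $x$ assigned to $W_i$ that pass $\mathrm{Test}(x,W_i,1/8)$. Return the pairs $(X_i,W_i)$. W.h.p. they are $(\frac1{32},2)$-blocks, and the number of queries is $O(mkL^2)$. It remains to prove property 2.

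*Acceptance is mostly reliable.* Call $W_i$ *distorted* if it accepts a point with fewer than $s/8$ neighbors in $W_i$, or does not accept a point with at least $s/2$ neighbors in $W_i$. Fix $Q$ and a guess. By the Chernoff bounds, $W_i$ is distorted with probability at most $me^{-L^2/24}$. These events are independent for different $i$, because the sets $W_i$ are disjoint.

There are at most $(m+1)^{2kL}$ guesses. So the probability that some guess has more than $k/10$ distorted sets is at most
$$(m+1)^{2kL}\cdot 2^k\cdot\big(me^{-L^2/24}\big)^{k/10}\le e^{-\Omega(L)},$$
where we use $L\ge c_0\ln m$ with $c_0$ large. Assume from now on that no guess has this many.

*Some guess has a high score.* Let $U$ be clusterable. Cut the reference cliques into pieces of size $s$, discarding fewer than $ks\le m/4$ points. At least $m/4\ge ks$ points remain, so we obtain disjoint cliques $A_1,\dots,A_k$ of size $s$.

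Let $T_i=Q\cap A_i$. W.h.p. $|T_i|\le 2L$ for all $i$, and then the sets $A_i$ show that $(T_1,\dots,T_k)$ is a guess. Let $W_1,\dots,W_k$ be the sets fixed for it.

A point with more than $s/20$ non-neighbors in $A_i$ is a neighbor of all of $T_i$ with probability at most $e^{-L/20}$. So w.h.p. no such point lies in $W_i$, and $A_i\times W_i$ contains at most $s^2/20$ pairs of non-neighbors. Hence all but at most $s/10$ points of $A_i$ have at least $s/2$ neighbors in $W_i$. Assigning these points to $W_i$, for every undistorted $W_i$, gives a score of at least $0.81ks$.

The chosen guess therefore assigns at least $0.81ks$ points, of which at most $0.1ks$ go to distorted sets. Each of the others has at least $s/8$ neighbors in its set and passes the final test w.h.p. This leaves at least $0.71ks\ge m/16$ clients. ∎

### 3.2 Maintaining the clustering

Fix one of the three splitters and its parameters $\beta$ and $\lambda$.

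**Data structure.** The live points are distributed over *buckets* $B_0,B_1,\dots$. Every live point is *held* by exactly one bucket, in one of three ways: as a client of a block, as an *explicit* point, or as a member of a *frozen set*.

The witness set of a block never changes. Its members may later be deleted or be held by another bucket, and the block counts how many of them have been deleted. Every point keeps a list of the blocks of which it is a witness.

Each block $(X,W)$ also has *probes*. To *draw the probes*, we take $\lceil L/\beta\rceil$ independent uniform points of $W$ and keep the live ones. The probes and the explicit points together are the *sentinels*.

Finally, we keep a set $C$ of at most $k+1$ live points, no two of which are neighbors. Each sentinel stores its number of neighbors in $C$. This number is computed when the sentinel is created. Whenever a point enters or leaves $C$, we update it by scanning all sentinels.

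**Building a bucket.** To build a bucket from a set $U$ of live points, we repeat the following round while $|U|\ge m_0$. Run the splitter on $U$. If it reports failure, declare $U$ frozen and stop. Otherwise store the returned blocks, draw their probes, and remove their clients from $U$. If fewer than $m_0$ points remain, they become explicit.

Each successful round removes a constant fraction of $U$, so there are $O(\log N)$ rounds.

Buckets are merged as in a binary counter. Consider the $e$-th call of the operation $\mathrm{Enter}(x)$, and let $2^j$ be the largest power of two dividing $e$. The call collects $x$ and all points held by $B_0,\dots,B_{j-1}$. It discards these buckets, including their blocks, probes and frozen sets, and builds $B_j$ from the collected points. The bucket $B_j$ is unused before the call, and it is built from at most $2^j$ points.

**Handling point updates and queries.** To insert $x$, we call $\mathrm{Enter}(x)$. To delete $x$, we proceed as follows.

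1. Mark $x$ as deleted, and remove it from its bucket and from $C$.
2. Consider every block $(X,W)$ with $x\in W$. If at least $\beta|W|/2$ of its witnesses are now deleted, discard the block and put its live clients into a queue. Otherwise replace its probes by newly drawn ones.
3. If $x$ belonged to a frozen set of which fewer than half of the original members are now live, discard that set and put its live members into the queue.
4. Call $\mathrm{Enter}$ for every point in the queue.

Both kinds of update end with the same step: while $|C|\le k$ and some sentinel has no neighbor in $C$, add that sentinel to $C$. A point leaves $C$ only when it is deleted from $P$.

The scale is *valid* if $|C|\le k$ and there is no frozen set.

**Lemma 3.4.** *W.h.p. the following hold after every update. If $\mathrm{OPT}\le r$, the scale is valid. If the scale is valid, then $\phi(C)\le(\lambda+2)r$.*

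*Proof.* Every call of the splitter and every draw of probes uses fresh random bits, on an input determined by the past. Their guarantees therefore hold conditionally on the entire past, including the adversary's choices. Lemma 3.5 shows that there are always at most $N^{O(1)}$ such calls and draws. So we may assume that all splitter calls satisfy properties 1 and 2.

Consider a draw for a block $(X,W)$ and a client $x$. Fewer than $\beta|W|/2$ witnesses are deleted, so at least $\beta|W|/2$ live witnesses lie within distance $\lambda r$ of $x$. The draw misses all of them with probability at most $e^{-L/2}$. We may assume that this never happens.

Every deletion of a witness either discards the block or causes a new draw. Hence after every update, every client has a live probe within distance $\lambda r$.

Suppose that $\mathrm{OPT}\le r$. Then $P$ is a union of $k$ cliques, each of which contains at most one point of $C$. Thus $|C|\le k$. If a frozen set existed, at least half of its original members would be live and would be covered by these cliques. The splitter would then have failed on a clusterable input, contrary to property 2. So the scale is valid.

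Now suppose that the scale is valid. Every live point is explicit or a client, so it lies within distance $\lambda r$ of a sentinel. Since $|C|\le k$, every sentinel lies within distance $2r$ of $C$. ∎

**Lemma 3.5.** *For every outcome of the random choices, the first $t\le N$ updates call the splitter on inputs of total size $\tilde O(t/\beta)$. All other work takes $\tilde O(tk/\beta)$ time.*

*Proof.* Let $E$ be the number of calls of $\mathrm{Enter}$ so far. At most $1+\log_2E$ buckets are in use at any time. A point is a witness of at most one block per round of each bucket, and hence of $O((1+\log E)\log N)$ blocks at any time.

A block discarded in step 2 queues at most $|W|$ points. We charge $2/\beta$ to each of its deleted witnesses. A frozen set discarded in step 3 queues fewer points than it has lost, and we charge $1$ to each of its deleted members. Therefore
$$E=O\big(t\beta^{-1}(1+\log E)\log N\big).$$
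Since $1/\beta=O(\sqrt N)$, it follows that $\log E=O(\log N)$ and $E=\tilde O(t/\beta)$.

The bucket $B_j$ is built at most $E/2^j$ times, each time from at most $2^j$ points. Within one build, the inputs of the splitter shrink geometrically. Their total size is thus $O(E\log N)=\tilde O(t/\beta)$.

A round on $m\ge m_0$ points creates $O(kL^2/\beta)=O(m)$ probes, so all builds together create $\tilde O(t/\beta)$ sentinels. Step 2 creates another $\tilde O(1/\beta)$ sentinels per deletion. Each new sentinel costs $O(k)$ time.

At any time there are $O(\log N)$ buckets. Each has fewer than $m_0$ explicit points and $O(kL\log N)$ blocks, so there are $\tilde O(k/\beta)$ sentinels. Every inserted point enters and leaves $C$ at most once. Hence $O(t)$ scans of the sentinels suffice to maintain $C$ and the stored counts. ∎

*Proof of Theorem 1.1.* We run the data structure at all $\sigma$ scales and report the set $C$ of the smallest valid scale $r_i$. By Lemma 3.4, the largest scale is valid.

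If $i=0$, then $\phi(C)\le 6r_0<d_{\min}$, so $\phi(C)=0$. Otherwise $r_{i-1}$ is not valid, so $\mathrm{OPT}>r_{i-1}$ and
$$\phi(C)\le(\lambda+2)(1+\epsilon/6)\,r_{i-1}\le(\lambda+2+\epsilon)\,\mathrm{OPT}.$$

By Lemma 3.5, a splitter of cost $\tilde O(mk)$ gives amortized cost $\tilde O(k/\beta)$ per scale. Parts (a), (b) and (c) now follow from Lemmas 3.2, 3.3 and 3.1, respectively. ∎

With a flag for each member of $C$, we can decide in $O(1)$ time whether a point is a center. The cluster of a point is found in $O(k)$ time by scanning $C$.

## 4 A matching lower bound

This section proves Theorem 1.2. Let $b=\lfloor n^{1/3}/2\rfloor$. The updates are divided into *epochs*, each with its own set of points. Points of different epochs are at distance $4$.

All distances between distinct points will lie in $\{1,2,3,4\}$. The triangle inequality can then fail only in a triangle with a side of length $1$. So a symmetric function $d$ of this kind is a metric if
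$$|d(u,w)-d(v,w)|\le1\quad\text{whenever } d(u,v)=1 \text{ and } w\notin\{u,v\}.\tag{1}$$

### 4.1 A single epoch

**The base metric.** An epoch has $k-4$ *isolated* points, which are at distance $4$ from all other points. Every other point has a *type* in $\{0,1,2,3\}$. In the base metric $d_0$, the distance between two distinct such points depends only on their types:

| type | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| **0** | 2 | 1 | 2 | 3 |
| **1** | 1 | 2 | 3 | 4 |
| **2** | 2 | 3 | 2 | 3 |
| **3** | 3 | 4 | 3 | 2 |

Distance $1$ occurs only between types $0$ and $1$. Their rows differ by $1$ in every column, so (1) holds.

**The adversary.** In step $0$, the adversary inserts the isolated points, one point of type $0$, $b^3$ points of type $1$, $b^2$ points of type $2$, and $b$ points of type $3$. These are at most $n$ points.

Each step $t=1,\dots,n$ begins with *checkpoint $t$*, at which the adversary reads the reported centers. If at most four of them are non-isolated, let $Z_t$ be the set of all non-isolated centers. Otherwise let $Z_t$ consist of the first four of them.

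The adversary then *replaces* the points of $Z_t$, the oldest live point of type $2$, and the oldest live point of type $3$. Replacing a point means deleting it and inserting a new point of the same type. After step $n$, it deletes all points. An epoch thus has at most $14n$ updates.

A point is named by its type, the step in which it is inserted, and a running index within that step. All points therefore come from a fixed set of at most $25n$ names, on which we define our metrics.

Let $R_2(t)$ be the set of names of type $2$ whose insertion step lies in $[t-b^2,t-1]$. Let $R_3(t)$ be the set of names of type $3$ whose insertion step lies in $[t-b,t-1]$. These sets do not depend on the run. Because the oldest points are replaced in every step, they contain all points of types $2$ and $3$ that are live at checkpoint $t$.

**Planted metrics.** A *plant* is a tuple $\pi=(t,h_1,h_2,x,Z)$. Here $1\le t\le n$, the name $h_1$ has type $1$, $h_2\in R_2(t)$ and $x\in R_3(t)$. The set $Z$ consists of at most four non-isolated names different from $h_1$, $h_2$ and $x$. The set $\Pi$ of all plants has size $O(n^8)$.

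Write $R_2=R_2(t)$ and $R_3=R_3(t)$. The function $d_\pi$ is obtained from $d_0$ by the following symmetric changes:

- $d_\pi(h_1,v)=1$ for all $v\in R_2$;
- $d_\pi(h_2,u)=1$ and $d_\pi(h_1,u)=2$ for all $u\in R_3\setminus\{x\}$;
- $d_\pi(x,z)=4$ for all $z\in Z$.

**Lemma 4.1.** *The function $d_\pi$ is a metric. If $h_1,h_2,x$ are live at checkpoint $t$ and $Z=Z_t$, then at this checkpoint $\mathrm{OPT}=1$ and the reported centers have cost $4$ under $d_\pi$.*

*Proof.* Let $g$ be any point of type $0$, let $y\ne h_1$ have type $1$, let $v\in R_2\setminus\{h_2\}$, and let $u\in R_3\setminus\{x\}$. The table gives the distance from the point of each row to any different point in the class of each column.

| | type 0 | $h_1$ | rest of type 1 | $h_2$ | rest of $R_2$ | rest of type 2 | $x$ | rest of $R_3$ | rest of type 3 |
|---|---|---|---|---|---|---|---|---|---|
| $y$ | 1 | 2 | 2 | 3 | 3 | 3 | 4 | 4 | 4 |
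| $g$ | 2 | 1 | 1 | 2 | 2 | 2 | 3 or 4 | 3 | 3 |
| $h_1$ | 1 | – | 2 | 1 | 1 | 3 | 4 | 2 | 4 |
| $v$ | 2 | 1 | 3 | 2 | 2 | 2 | 3 or 4 | 3 | 3 |
| $h_2$ | 2 | 1 | 3 | – | 2 | 2 | 3 | 1 | 3 |
| $u$ | 3 | 2 | 4 | 1 | 3 | 3 | 2 or 4 | 2 | 2 |

The pairs at distance $1$ have the forms $(y,g)$, $(g,h_1)$, $(h_1,v)$, $(h_1,h_2)$ and $(h_2,u)$. In each case, the two rows differ by at most $1$ in every column in which both are defined. Isolated points and points of other epochs are at distance $4$ from both members of the pair. This proves (1).

At checkpoint $t$, take as centers the $k-4$ isolated points, the live point $g$ of type $0$, and $h_1,h_2,x$. Within distance $1$, the center $g$ covers type $1$, the center $h_1$ covers the live points of type $2$, and $h_2$ covers the live points of type $3$ other than $x$. More than $k$ points are live, so $\mathrm{OPT}=1$.

If the algorithm reports at most four non-isolated centers, they all lie in $Z$. Then $x$ is at distance $4$ from every reported center. Otherwise some isolated point is not reported, and that point is at distance $4$ from every reported center. ∎

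The next lemma shows that a run with few queries cannot rule out every such plant.

**Lemma 4.2.** *Consider a run of an epoch on $d_0$ with at most $q:=bn/8$ queries. Then there is a plant $\pi=(t,h_1,h_2,x,Z_t)$ such that $h_1,h_2,x$ are live at checkpoint $t$, and $d_\pi$ agrees with $d_0$ on every pair queried in the epoch.*

*Proof.* It suffices to find a checkpoint $t$ with three live points outside $Z_t$ as follows:

1. a point $h_1$ of type $1$ that is never queried together with a point of $R_2(t)\cup R_3(t)$;
2. a point $h_2$ of type $2$ that is never queried together with a point of $R_3(t)$;
3. a point $x$ of type $3$ that is never queried together with a point of $Z_t$.

If no $h_1$ exists at checkpoint $t$, then at least $b^3-4\ge b^3/2$ queried pairs join a point of type $1$ to $R_2(t)\cup R_3(t)$. A name belongs to this union for at most $b^2$ values of $t$. So this happens at no more than $qb^2/(b^3/2)=2q/b$ checkpoints.

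If no $h_2$ exists, then at least $b^2/2$ queried pairs join a point of type $2$ to $R_3(t)$. A name belongs to $R_3(t)$ for at most $b$ values of $t$. This again excludes at most $2q/b$ checkpoints.

If no $x$ exists, then at least $b/2$ queried pairs join a live point to $Z_t$. A pair can do so at only one checkpoint, because $Z_t$ is deleted in step $t$. This excludes at most $2q/b$ further checkpoints.

In total at most $6q/b=3n/4$ of the $n$ checkpoints are excluded. ∎

### 4.2 Fixing the metric in advance

The plant in Lemma 4.2 depends on the random bits of the algorithm. We remove this dependence by guessing the plant independently in many epochs.

*Proof of Theorem 1.2.* The adversary plays $K=16|\Pi|$ epochs, so it makes at most $N:=14nK=O(n^9)$ updates. Before the run, we choose the distances within each epoch independently. With probability $1/2$ we use $d_0$, and otherwise we use $d_\pi$ for a uniformly random $\pi\in\Pi$. Say that the algorithm *errs* if it reports centers of cost $4$ while $\mathrm{OPT}=1$.

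For a small enough constant $c$, the hypothesis of the theorem bounds the expected total number of queries by
$$c\,n^{1/3}\cdot14nK\le qK/32.$$

The *history* before an epoch consists of the metrics of the earlier epochs and the random bits used so far. The metric of the new epoch is independent of it. Call the epoch *cheap* if, given this history, a run of the epoch on $d_0$ would make at most $q$ queries with probability at least $1/2$.

Given its history, an epoch that is not cheap makes more than $q$ queries with probability at least $1/4$. The expected number of such epochs is therefore at most $K/8$. By Markov's inequality, with probability at least $3/4$ there are at least $K/2$ cheap epochs.

Now condition on the history before a cheap epoch. With probability at least $1/2$, the next random bits of the algorithm are such that its run on $d_0$ makes at most $q$ queries. Fix such bits, and let $\pi$ be a plant given by Lemma 4.2 for this run.

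The metric of the epoch is independent of these bits, and it equals $d_\pi$ with probability at least $1/(2|\Pi|)$. In that case every query has the same answer as under $d_0$, so the algorithm and the adversary behave exactly as in the run on $d_0$. By Lemma 4.1, the algorithm errs.

Thus the algorithm errs in each cheap epoch with conditional probability at least $1/(4|\Pi|)$. The probability that $K/2$ cheap epochs pass without an error is at most
$$\Big(1-\frac1{4|\Pi|}\Big)^{K/2}\le e^{-2}<\frac14.$$

The algorithm therefore errs with probability at least $1/2$ over the choice of the metric and its own random bits. By averaging, it errs with probability at least $1/2$ on some fixed metric. ∎

## 5 Conclusion

Against an adaptive adversary, fully dynamic $k$-center in general metrics admits ratio $4+\epsilon$ with update time polynomial in $k$ and polylogarithmic in the number of updates. Every ratio below $4$ needs update time polynomial in $n$. In particular, the $(2+\epsilon)$ guarantee of [15] for doubling metrics cannot be extended to all metrics, even with randomization and amortization.

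The main remaining question is whether ratio $4+\epsilon$ can be achieved in $\tilde O(k)$ time. Theorem 1.1(b) shows that no lower bound on distance queries can rule this out. It would also be interesting to obtain worst-case update bounds at this ratio, and to determine the exact exponent of $n$ for ratios between $2$ and $4$.
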